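\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pit}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Cyclic shifts in plactic monoids of Lie algebras]{Cyclic shifts in the plactic monoids of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
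Young tableaux with the same evaluation are linked by cyclic shifts in the plactic monoid, and the number of shifts required is bounded in terms of the rank. This paper studies the cyclic shift graph of Littelmann's plactic monoid of an arbitrary complex semisimple Lie algebra. Besides its weight, each element has a type, which is an elliptic conjugacy class of the stabilizer of the weight in the Weyl group. The main result is that, after dilation by a fixed integer, weight and type are complete invariants for iterated cyclic shifts. Each weight is shown to carry only finitely many connected components. The components coincide with the weight classes if and only if every simple factor has type $A$, and the same condition is necessary and sufficient for their diameters to be bounded. In all other cases, distances grow logarithmically with the size of the elements.
\end{abstract}

\maketitle

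\tableofcontents

\section{Introduction}

A \emph{cyclic shift} in a monoid $M$ replaces a product $yz$ by $zy$; write $yz\sim zy$. These pairs are the edges of the \emph{cyclic shift graph} $K(M)$, and two elements will be called \emph{conjugate} if they lie in the same connected component. For the plactic monoid of rank $n$, Lascoux \& Sch\"utzenberger \cite{LS} proved that tableaux with equal evaluations are conjugate, and Choffrut \& Merca\c{s} \cite{ChM} proved that $2n-2$ shifts suffice. Cain \& Malheiro \cite{CM} lowered this to $2n-3$ and put two questions to a family of related monoids: does the evaluation determine the component, and how large can the diameter of a component be? They also showed by an example that bounded diameter is no formal consequence of multihomogeneity, and suggested that its source lies in the underlying combinatorial objects.

This paper takes up both questions for Littelmann's plactic monoid $M=M(\g)$ of a complex semisimple Lie algebra $\g$ \cite{Lit96}. Its elements are the vertices of the crystals $B(\lambda)$; an element of $B(\lambda)$ is said to have \emph{shape} $\lambda$, and its \emph{weight} takes the place of the evaluation. Elements are represented by paths, and scaling a path by a positive integer $k$ gives the \emph{dilation} $x\mapsto x^{[k]}$, an injective endomorphism of $M$. Weights in one orbit of the Weyl group $W$ give isomorphic graphs (Lemma~\ref{lem:weyl}), so it is enough to consider dominant weights.

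The answers are governed by conjugacy classes in $W$. Let $x$ have dominant weight $\mu$, and let $W_\mu$ be the stabilizer of $\mu$. Translate a path for $x$ so that it lies in the dominant chamber and touches every wall. The walls of $W_\mu$, listed in the order in which they are touched, spell a word in the simple reflections. Let $\Sigma(x)$ be the set of conjugacy classes of $W_\mu$ that contain the product of some subword. The \emph{length} of a class is the least length of its elements, and a class of $W_\mu$ is \emph{elliptic} if its elements fix no non-zero vector in the span of the roots of $W_\mu$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $x\in M$ has dominant weight $\mu$, then $\Sigma(x)$ has a unique longest member, the \emph{type} of $x$. It is elliptic and depends only on the component of $x$. Every elliptic class of $W_\mu$ is the type of an element of weight $\mu$.
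\item There is an integer $N\geq1$, depending only on $\g$, such that the following are equivalent for $x,y\in M$ of dominant weight:
\begin{enumerate}
\item $x$ and $y$ have the same weight and the same type;
\item $x^{[N]}$ and $y^{[N]}$ are conjugate;
\item $x^{[k]}$ and $y^{[k]}$ are conjugate for some $k\geq1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Say that $\g$ has \emph{type $A$} if all its simple factors do, and write $\Phi^+$ for the set of positive roots.

\begin{theorem}\label{thm:components}
The number of components of $K(M)$ of dominant weight $\mu$ is at least the number of elliptic classes of $W_\mu$ and at most $2^{|\Phi^+|}$. It is $1$ if $\mu$ is regular. Components coincide with weight classes if and only if $\g$ has type $A$.
\end{theorem}

\begin{theorem}\label{thm:diameter}
The components of $K(M)$ have bounded diameter if and only if $\g$ has type $A$. Otherwise, every weight $\mu$ has a component of infinite diameter, and the greatest distance between two conjugate elements of weight $\mu$ whose shapes have norm at most $R$ is $\Theta(\log R)$ as $R\to\infty$.
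\end{theorem}

Thus the Lascoux--Sch\"utzenberger theorem reflects the fact that a symmetric group has only one elliptic class. Table~\ref{tbl} summarizes the results for simple $\g$; the numbers of elliptic classes are taken from \cite{GP}. In type $A$, connectedness and boundedness are the known results quoted above. The least possible $N$, and the exact number of components before dilation, are not determined here.

\begin{table}[t]
\centering
\caption{The cyclic shift graph of $M(\g)$ at weight zero. Here $p(n)$ counts the partitions of $n$, and $p_{\mathrm e}(n)$ those with an even number of parts.}
\label{tbl}
\begin{tabular}{lccc}
\toprule
$\g$ & \textit{Connected} & \textit{Classes up to dilation} & \textit{Distances}\\
\midrule
$A_n$ & Y & $1$ & bounded\\
$B_n$, $C_n$ $(n\geq2)$ & N & $p(n)$ & $\Theta(\log R)$\\
$D_n$ $(n\geq4)$ & N & $p_{\mathrm e}(n)$ & $\Theta(\log R)$\\
$G_2$, $F_4$ & N & $3$, $9$ & $\Theta(\log R)$\\
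$E_6$, $E_7$, $E_8$ & N & $5$, $12$, $30$ & $\Theta(\log R)$\\
\bottomrule
\end{tabular}
\end{table}

The closest earlier work outside type $A$ appears to be that of Lecouvey \cite{Lec}, who studied the graphs generated by one particular shift of each symplectic tableau, in order to define a charge statistic. The set $\Sigma(x)$ is modelled on He's description of the cocenter of a $0$-Hecke algebra \cite{He}, which rests on the Geck--Pfeiffer theory of minimal length elements \cite{GP}. The use of eigenspaces in Subsection~\ref{sub:unique} is inspired by He \& Nie \cite{HN}. The main tool throughout is a formula of Biane, Bougerol \& O'Connell \cite{BBO05}.

\section{Preliminaries}

\subsection{Roots and paths}

Let $\Phi$ be the root system of $\g$, spanning a Euclidean space $V$. The simple roots, coroots and reflections are $\alpha_i$, $\alpha_i^\vee$, $s_i$ for $i\in I=\{1,\dots,r\}$; the fundamental weights and coweights are $\omega_i$ and $\omega_i^\vee$; and $\rho=\sum\omega_i$. The \emph{coordinates} of $v\in V$ are the numbers $v_i=\ip v{\alpha_i^\vee}$, and $v^+$ is the dominant element of $Wv$. Write $v\leq v'$ if $v'-v$ is a non-negative combination of simple roots. For $J\subseteq I$, let $\Phi_J$ and $W_J$ be the corresponding subsystem and subgroup, with longest element $w_J$, and put $w_0=w_I$.

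A \emph{path} is a Lipschitz map $\pi:[a,b]\to V$, and $\wt\pi=\pi(b)-\pi(a)$. It is \emph{dominant} if all its values are. Paths are translated as necessary when they are concatenated, and are translated to start at $0$ before applying the \emph{Pitman transform}
\[
\Pit_i\pi(t)=\pi(t)-\Big(\min_{s\leq t}\pi_i(s)\Big)\alpha_i .
\]
This transform is Lipschitz for the uniform norm and preserves speed almost everywhere. One recovers $\pi$ from $\eta=\Pit_i\pi$ and $c=-\min\pi_i$ by
\begin{equation}\label{eq:inverse}
\pi(t)=\eta(t)-\min\Big(c,\ \min_{s\geq t}\eta_i(s)\Big)\alpha_i .
\end{equation}
For a reduced word $w=s_{i_1}\cdots s_{i_k}$, the composite $\Pit_w=\Pit_{i_k}\cdots\Pit_{i_1}$ depends only on $w$. The path $\Pit_{w_0}\pi$ is dominant, and $\Pit_{w_0}\Pit_i=\Pit_{w_0}$; see \cite[\S~2]{BBO05}. Put $\sh\pi=\wt\Pit_{w_0}\pi$.

\subsection{Plactic monoids}

Call paths $\pi,\pi'$ \emph{$J$-equivalent} if $\wt\Pit_w\pi=\wt\Pit_w\pi'$ for all $w\in W_J$. For $J=I$, call them \emph{equivalent} and write $\pi\equiv\pi'$. The theory of continuous Littelmann modules \cite[\S\S~3--4]{BBO09} gives the following facts.
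\begin{itemize}
\item[P1] $J$-equivalence is compatible with concatenation. To test it, it suffices to let $w$ run through the prefixes of one reduced word for $w_J$.
\item[P2] If $\eta$ is a path from $0$ to $\wt\Pit_{w_J}\pi$ with $\eta_j\geq0$ for all $j\in J$, then $\eta=\Pit_{w_J}\pi'$ for some $\pi'$ that is $J$-equivalent to $\pi$.
\end{itemize}
Choosing in P1 a word that begins with $s_i$ shows that
\begin{equation}\label{eq:cancel}
\wt\pi=\wt\pi'\ \text{ and }\ \Pit_i\pi\equiv\Pit_i\pi'\quad\Longrightarrow\quad\pi\equiv\pi'.
\end{equation}

Let $M_\R$ be the monoid of equivalence classes of paths. Littelmann's monoid $M$ is the submonoid generated by the Lakshmibai--Seshadri paths \cite{Lit95,Lit96}. On these paths and their concatenations, $\Pit_i$ is the maximal power of the crystal operator $e_i$. Thus $M=\bigsqcup_\lambda B(\lambda)$, and $yz$ is the image of $y\otimes z$ under the isomorphism of its component with some $B(\lambda)$. In particular, $\sh(yz)\leq\sh y+\sh z$. Each element of $B(\lambda)$ is represented by a piecewise linear path on $[0,1]$ with rational vertices and velocities in $W\lambda$. For an integral weight $\nu$, the straight path from $0$ to $\nu$ represents an element $b_\nu$ of $M$.

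\subsection{Trails}

Let $L_i$ be the irreducible module of highest weight $\omega_i^\vee$ for the Langlands dual of $\g$, with Chevalley generators $E_j,F_j$. A \emph{$(w,i)$-trail} is a sequence $(j_1,\dots,j_m)$ such that $E_{j_m}\cdots E_{j_1}$ sends a vector of weight $w\omega_i^\vee$ to a non-zero vector of weight $\omega_i^\vee$ (compare \cite{BZ}). There are finitely many trails; let $L$ bound their lengths. A \emph{timed trail} is a trail together with times $t_1\leq\dots\leq t_m$, and its \emph{cost} on a path $\pi$ is $\sum_k\pi_{j_k}(t_k)$. Let $D_{w,i}(\pi)$ be the least cost of a timed $(w,i)$-trail.

\begin{theorem}[{\cite[Theorem~3.12]{BBO05}}]\label{thm:bbo}
If $\pi$ starts at $0$, then
\[
\wt\Pit_w\pi=\wt\pi-\sum_{i\in I}D_{w,i}(\pi)\,\alpha_i .
\]
\end{theorem}

Translating $\pi$ by $p$ adds $\ip p{\omega_i^\vee-w\omega_i^\vee}$ to $D_{w,i}(\pi)$. Hence two paths with the same endpoints are $J$-equivalent if and only if they have the same $D_{w,j}$ for all $w\in W_J$ and $j\in J$. The trails concerned use only letters in $J$.

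\begin{lemma}\label{lem:concave}
\begin{enumerate}
\item If all coordinates of $\pi$ are concave on an interval, then for each $(w,i)$ some optimal timed trail avoids the interior of this interval. If they are strictly concave, then every optimal timed trail does so.
\item For every path $\pi$ there is a set $T$ of times, containing the endpoints and of size bounded in terms of $\Phi$, with the following property. Every path that agrees with $\pi$ on $T$, and has concave coordinates between consecutive points of $T$, is equivalent to $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The times that lie in the given interval range over a simplex, on which the cost is concave (respectively, strictly concave). At a vertex of the simplex all these times are endpoints of the interval. This proves (1). For (2), let $T$ consist of the endpoints and the times of one optimal timed trail for each $(w,i)$. By (1), the minima for the new path are also attained on $T$.
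\end{proof}

\subsection{Reduction to dominant weights}

The crystal reflection $S_i$ acts on elements of weight $\mu$ as $f_i^{\mu_i}$ if $\mu_i\geq0$, and as $e_i^{-\mu_i}$ otherwise. It is an involution, sends weight $\mu$ to weight $s_i\mu$, and commutes with dilation \cite{Lit95}.

\begin{lemma}\label{lem:weyl}
Each $S_i$ is an automorphism of $K(M)$.
\end{lemma}

\begin{proof}
Let $yz$ have weight $\mu$, and suppose $m=\mu_i\geq0$; the other case is symmetric. Put $p=\varphi_i(y)-\varepsilon_i(z)$ and $q=\varphi_i(z)-\varepsilon_i(y)$, so that $p+q=m$. Let $a$ be the point of $[0,m]$ nearest to $p$; then $m-a$ is the point nearest to $q$. The tensor product rule gives $S_i(yz)=(f_i^ay)(f_i^{m-a}z)$ and $S_i(zy)=(f_i^{m-a}z)(f_i^ay)$.
\end{proof}

\section{Contacts with the walls}\label{sec:contacts}

For a dominant path $\gamma$ and $w\in W$, let $d_w(\gamma)$ be the least $K\geq0$ for which there are an expression $w=s_{j_1}\cdots s_{j_m}$ and times $t_1\leq\dots\leq t_m$ with $\gamma_{j_k}(t_k)\leq K$ for all $k$. By the subword property, it suffices to use reduced expressions, and $d_w$ is weakly increasing in $w$ for the Bruhat order.

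\begin{lemma}\label{lem:bruhat}
For every dominant path $\gamma$ and every $w\in W$,
\[
d_w(\gamma)\leq\max_iD_{w,i}(\gamma)\leq L\,d_w(\gamma).
\]
\end{lemma}

\begin{proof}
Every reduced word $s_{j_1}\cdots s_{j_m}$ for $w$ gives a $(w,i)$-trail in which $j_1,\dots,j_m$ occur in this order, each repeated zero or more times. This proves the second inequality.

For the first, choose an optimal timed $(w,i)$-trail for each $i$, and merge them chronologically into one word. Let $z$ be the Demazure product of this word, that is, the greatest product of a subword. All costs are sums of non-negative terms, so $d_z(\gamma)\leq\max_iD_{w,i}(\gamma)$. If $(j_1,\dots,j_m)$ is the chosen $(w,i)$-trail, then by contravariance $F_{j_1}\cdots F_{j_m}$ sends the highest weight vector of $L_i$ to a non-zero vector of weight $w\omega_i^\vee$. This extremal vector therefore lies in the Demazure module of $z$. Hence $w\leq z$ modulo $W_{I\setminus\{i\}}$ \cite{BGG}. As this holds for all $i$, Deodhar's criterion \cite[Theorem~2.6.1]{BB} gives $w\leq z$.
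\end{proof}

Call a path \emph{normalized} if each of its coordinates has minimum $0$. Since $D_{s_i,i}(\pi)=\min\pi_i$, equivalent normalized paths have the same endpoints, and hence the same numbers $D_{w,i}$. Let $x\in M_\R$ have dominant weight $\mu$, let $J=\{j:\mu_j=0\}$, so that $W_\mu=W_J$, and let $\gamma$ be a normalized path for $x$. The set described in the introduction is
\[
\Sigma(x)=\{\,\cO\text{ a conjugacy class of }W_J:\ d_w(\gamma)=0\text{ for some }w\in\cO\,\}.
\]
By Lemma~\ref{lem:bruhat}, it does not depend on $\gamma$.

\begin{proposition}\label{prop:invariant}
The set $\Sigma(x)$ is unchanged by dilation and by cyclic shifts in $M_\R$. For every dominant integral $\mu$ and every elliptic class $\cO$ of $W_\mu$, there is $x\in M$ of weight $\mu$ such that $\cO$ is the unique longest member of $\Sigma(x)$.
\end{proposition}

\begin{proof}
Invariance under dilation is clear. If $x=yz$, take for $\gamma$ a path for $y$ followed by a path for $z$. The coordinates indexed by $J$ return to their initial values, so passing to $zy$ merely rotates them. A product $w'w''$ of contacts then becomes the conjugate product $w''w'$.

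Let $w=s_{j_1}\cdots s_{j_m}$ be a reduced word for a shortest element of $\cO$. Since $\cO$ is elliptic, every $j\in J$ occurs in it. Put
\[
x=(b_{-\omega_{j_1}}b_{\omega_{j_1}})\cdots(b_{-\omega_{j_m}}b_{\omega_{j_m}})\,b_\mu .
\]
The contacts of the obvious path with the walls indexed by $J$ are precisely $j_1,\dots,j_m$. So $\Sigma(x)$ consists of the classes of the elements $w'\leq w$, and all $w'\neq w$ among these are shorter than $w$.
\end{proof}

\begin{example}
In type $C_2$, the column $2\bar2$ has weight zero. Its normalized path runs from $\omega_1$ to $\omega_2$ and back, with contacts $s_2,s_1,s_2$, so its type is the Coxeter class. The constant path lies on both walls, so the identity has type $\{-1\}$. These two elements are therefore not conjugate.
\end{example}

\section{Upper bound for diameters}

Throughout this section $x\in M$ has dominant weight $\mu$ and shape $\lambda=\mu+\sum c_j\alpha_j$. Constants depend only on $\Phi$.

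\begin{lemma}\label{lem:shorten}
There is a constant $\kappa>0$ with the following property. If $k$ is an integer with $1\leq k\leq\lambda_i/2$, then $x\sim x'$ for some $x'$ whose shape $\lambda'$ satisfies
\[
\lambda'\leq\lambda\qquad\text{and}\qquad\ip{\lambda-\lambda'}{\omega_i^\vee}\geq\kappa\min(k,c_i).
\]
\end{lemma}

\begin{proof}
Since $B(\lambda)$ embeds in $B(k\omega_i)\otimes B(\lambda-2k\omega_i)\otimes B(k\omega_i)$, one can write $x=yuz$ with factors of these shapes. Let $x'=zyu$; then $\lambda'\leq\lambda$. Represent $y$ and $z$ by paths of duration $k$ with velocities in $W\omega_i$, and $u$ by a path of duration $1$ with velocities in $W(\lambda-2k\omega_i)$. Let $\pi$ and $\pi'$ be the resulting paths for $x$ and $x'$, and identify their times by rotation.

An optimal timed $(w_0,i)$-trail for $\pi$ defines a step function
\[
\xi(t)=w_0\omega_i^\vee+\sum_{t_l\leq t}\alpha_{j_l}^\vee .
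\]
It is weakly increasing, and its values are weights of $L_i$. Theorem~\ref{thm:bbo} and summation by parts give $\ip\lambda{\omega_i^\vee}=\int\ip{\dot\pi}\xi$. Define $\xi'$ for $\pi'$ in the same way.

Every weight $\zeta$ of $L_i$ satisfies $\ip v\zeta\leq\ip{v^+}{\omega_i^\vee}$, and $\int\ip{\dot\pi^+}{\omega_i^\vee}=\ip\lambda{\omega_i^\vee}$. Thus $\xi$ attains this bound almost everywhere, while $\xi'$ falls short of it by a total of $\Delta=\ip{\lambda-\lambda'}{\omega_i^\vee}$. For $v\in W\omega_i$, exactly one weight attains the bound, by the Cauchy--Schwarz inequality; all others fall short by at least a constant $\kappa_0>0$. So $\xi'=\xi$ on the parts $y$ and $z$, outside a set of measure at most $\Delta/\kappa_0$.

If $\Delta/\kappa_0\geq k$, the proof is complete. Otherwise let $\Delta/\kappa_0<h\leq k$. There are times $t$ in the first $h$ units of $y$, and $t'$ in the last $h$ units of $z$, at which $\xi$ and $\xi'$ agree. Now $t$ precedes $t'$ in $\pi$ and follows it in $\pi'$, so $\xi(t)=\xi(t')$. Hence $\xi$ has a constant value $\zeta$ on $[t,t']$, and
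\[
\ip\lambda{\omega_i^\vee}=\int\ip{\dot\pi}\xi\leq\ip\mu\zeta+Ch\leq\ip\mu{\omega_i^\vee}+Ch
\]
for a constant $C$, because $\mu$ is dominant. Letting $h$ decrease gives $c_i\leq C\Delta/\kappa_0$.
\end{proof}

Call $x$ \emph{reduced} if $\lambda_i\leq1$ whenever $c_i>0$.

\begin{proposition}\label{prop:reduced}
\begin{enumerate}
\item The element $x$ is joined to a reduced element by $O(\log(2+|\lambda-\mu|))$ cyclic shifts.
\item There are at most $2^{|\Phi^+|}$ reduced elements of weight $\mu$, and their shapes satisfy $\lambda-\mu\leq2\rho$.
\item If $\mu$ is regular, then $b_\mu$ is the only reduced element of weight $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\beta=\lambda-\mu$, and note that
\begin{equation}\label{eq:norm}
|\beta|^2=\tfrac12\sum_jc_j\beta_j|\alpha_j|^2 .
\end{equation}

(1) If $x$ is not reduced, Lemma~\ref{lem:shorten} with $k=1$ lowers the integer $\sum c_j$. By \eqref{eq:norm}, there is an $i$ for which $c_i$ and $\beta_i$ are both at least a constant multiple of $|\beta|$. Moreover, $\lambda_i\geq\beta_i$. So while $\sum c_j$ exceeds a certain constant, the lemma with $k=\lfloor\lambda_i/2\rfloor$ lowers it by a fixed proportion.

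(2) The crystal $B(\lambda)$ embeds in $B(\infty)$ as the set of $b$ with $\varepsilon_j^*(b)\leq\lambda_j$ for all $j$ \cite[\S~8]{Kas}. The image $b$ of $x$ has weight $-\beta$, so $b$ and $\mu$ determine $\lambda$ and $x$. Also $\varepsilon_j^*(b)=0$ when $c_j=0$. Thus if $x$ is reduced, $b$ lies in the image of $B(\rho)$. This crystal has $2^{|\Phi^+|}$ elements, with weights between $-\rho$ and $\rho$.

(3) If $c_j>0$, then $\beta_j=\lambda_j-\mu_j\leq0$. So $\beta=0$ by \eqref{eq:norm}.
\end{proof}

\section{Lower bound for diameters}

\begin{lemma}\label{lem:class}
If $\g$ does not have type $A$, then some conjugacy class $\cO$ of $W$ contains no product of distinct simple reflections.
\end{lemma}

\begin{proof}
Choose $J$ of type $B_2$, $G_2$ or $D_4$, and let $\cO$ be the class of the involution $w_J$. It acts as $-1$ on the span of $\Phi_J$, so the pointwise stabilizer of its fixed space is the non-abelian group $W_J$. A product of distinct simple reflections is an involution only if they commute, and then the corresponding stabilizer is abelian.
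\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:components} and \ref{thm:diameter}]
The bounds on the number of components, and the assertion about regular weights, follow from Propositions~\ref{prop:invariant} and~\ref{prop:reduced}.

The monoid $M(\mathfrak{sl}_n)$ is the quotient of the plactic monoid of rank $n$ in which the column of height $n$ becomes trivial. Two elements of equal weight lift to tableaux of equal evaluation, so they are at distance at most $2n-3$ \cite[\S~4]{CM}. The monoid of a direct sum of Lie algebras is the direct product of their monoids, so this settles type $A$.

Suppose that $\g$ does not have type $A$. Take $\cO$ as in Lemma~\ref{lem:class}, and fix a dominant $\mu$. For $x$ of weight $\mu$ with normalized path $\gamma$, put
\[
\delta(x)=\min_{w\in\cO}\ \max_iD_{w,i}(\gamma).
\]
Let $x=yz$, and choose $\gamma$ to be a path for $y$ followed by a path for $z$. The second part, followed by the first part translated by $\mu$, is a dominant path for $zy$, and normalizing it can only lower its coordinates. Since $\cO$ is closed under rotation of products, Lemma~\ref{lem:bruhat} gives
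\begin{equation}\label{eq:lip}
\delta(zy)\leq L\big(\delta(yz)+\max_i\mu_i\big).
\end{equation}
Now let
\[
x_R=(b_{-R\omega_1}b_{R\omega_1})\cdots(b_{-R\omega_r}b_{R\omega_r})\,b_\mu .
\]
The $i$-th coordinate of its normalized path is less than $R$ only during the $i$-th bracket. So $d_w<R$ only if $w$ is a product of distinct simple reflections, and thus $\delta(x_R)\geq R$. For $\mu=0$ this shows that $\cO\notin\Sigma(x_R)$, so $x_R$ is not conjugate to the identity.

For every $\mu$, the shape of $x_R$ has norm $O(R)$, and $x_R$ is conjugate to one of finitely many reduced elements. By \eqref{eq:lip}, its distance from that element is at least $c\log R-C$, where $c>0$ and $C$ do not depend on $R$. This gives the lower bound and a component of infinite diameter. The upper bound follows from Proposition~\ref{prop:reduced}, since only finitely many pairs of reduced elements have to be joined.
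\end{proof}

\section{Components of weight zero}

\subsection{Overview}

This section proves the following result.

\begin{theorem}\label{thm:zero}
Two elements of $M_\R$ of weight zero are conjugate if and only if they have the same image under $\Sigma$. Each value of $\Sigma$ has a unique longest member, and this gives a bijection from the components of weight zero in $K(M_\R)$ to the elliptic classes of $W$.
\end{theorem}

A \emph{loop} is a Lipschitz map $\gamma:\R/\Z\to V$. Cutting it anywhere gives an element of $M_\R$ of weight zero, whose component does not depend on the cut. A \emph{move} replaces the restriction of a loop to an interval of length at most $1$ by an equivalent path with the same endpoints. Moves change neither the component nor the minima of the coordinates.

A \emph{curve with monodromy $w\in W$} is a $C^1$, piecewise $C^2$ map $g:\R\to V$ with $g(t+1)=wg(t)$. Its \emph{fold} $g^+$ is a loop. Its \emph{root functions} $f=\ip g\beta$, for $\beta\in\Phi$, are periodic. Call $g$ \emph{taut} if
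\[
f'(t)=0\quad\Longrightarrow\quad f(t)f''(t)<0
\]
for every root function, where both one-sided second derivatives are meant. Each root function of a taut curve has zeros, since otherwise $|f|$ would have a positive minimum, and all these zeros are simple.

The proof has three stages. First, the component of the fold is constant under deformations of taut curves. Second, every component contains such a fold; it is found by minimizing an action functional. Third, smoothing deforms a taut curve into one that is determined, up to deformation, by an elliptic monodromy.

\subsection{Stability of taut curves}

Fix a taut curve $g$ with fold $\gamma$, and put $J(t)=\{i:\gamma_i(t)=0\}$. Call $t$ a \emph{contact time} if $J(t)\neq\emptyset$. There are finitely many contact times modulo $1$. Closeness of paths refers to the uniform norm.

\begin{lemma}\label{lem:local}
Every time $t_0$ has arbitrarily small closed neighbourhoods $U'\subset U$ with the following property. If two paths on $U$ are sufficiently close to $\gamma$, agree outside the interior of $U'$, and have $J(t_0)$-equivalent restrictions to $U'$, then they are equivalent.
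\end{lemma}

\begin{proof}
Put $J=J(t_0)$. Apply an element of $W$ to $g$ so that $g=\gamma$ just after $t_0$, and let $v=\dot g(t_0)$. The root functions that vanish at $t_0$ are those of $\Phi_J$, and their zeros are simple. So $v_j>0$ for $j\in J$, and $\gamma=w_Jg$ just before $t_0$. On a short interval around $t_0$, the successive transforms in $\Pit_{w_J}$ reflect the first half of $\gamma$ and only translate the second. Thus $\Pit_{w_J}\gamma=g$ there, up to translation.

Make $v$ dominant by simple reflections $s_{i_1},\dots,s_{i_k}$, each applied when the corresponding coordinate is negative, and put $u=s_{i_k}\cdots s_{i_1}$. None of these reflections changes the sign of a root orthogonal to the current vector. So if $(uv)_i=0$, then $\beta=u^{-1}\alpha_i$ is a positive root orthogonal to $v$. It is not in $\Phi_J$, so $\ip{g(t_0)}\beta>0$, and tautness shows that $(ug)_i$ has negative second derivatives at $t_0$. All other coordinates of $ug$ have positive derivative at $t_0$. After the change of parameter $t=t_0+s-Bs^2$, with $B$ large, all coordinates of $ug$ are therefore strictly concave near $t_0$.

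Take $U$ so small that these descriptions hold on $U$, and that each coordinate reflected in passing from $g$ to $ug$ is strictly decreasing on $U$. Take $U'$ in the interior of $U$. Apply $\Pit_{w_J}$ to the two paths. By P1 the images agree outside $U'$, and they are close to $g$. Next apply $\Pit_{i_1}$. Since $g_{i_1}$ is strictly decreasing, the running minima of the two $i_1$-th coordinates agree again shortly after $U'$. So the images agree outside a slightly larger interval and are close to $s_{i_1}g$. Continuing gives two paths close to $ug$ that agree outside a closed interval $U''$ in the interior of $U$.

By Lemma~\ref{lem:concave}(1) and compactness, every timed trail that meets $U''$ exceeds the optimal cost on $ug$ by a fixed margin. So the optimal timed trails for the two paths avoid $U''$, and these paths are equivalent. The two paths had equal weights at every step, so \eqref{eq:cancel} finishes the proof.
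\end{proof}

For each contact time $t$, fix such neighbourhoods $U_t'\subset U_t$, with the $U_t$ disjoint modulo $1$. The \emph{contact data} of a loop $\gamma'$ are the numbers
\[
D_{w,j}(\gamma'|_{U'_t}),\qquad t\text{ a contact time},\quad w\in W_{J(t)},\quad j\in J(t).
\]
They vanish for $\gamma$. If the coordinates of $\gamma'$ are within $\epsilon$ of those of $\gamma$, then every term in the cost of a timed trail is at least $-\epsilon$, while placing all its times at $t$ costs at most $L\epsilon$. Hence all terms in an optimal one are $O(\epsilon)$, and its times tend to $t$ as $\epsilon\to0$. So, given any neighbourhood of the contact times, the contact data of loops sufficiently close to $\gamma$ depend only on their restrictions to that neighbourhood.

\begin{proposition}\label{prop:stable}
Two loops that are sufficiently close to $\gamma$ and have the same contact data are related by moves.
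\end{proposition}

\begin{proof}
Call the loops $\gamma'$ and $\gamma''$. Choose a closed neighbourhood $Z$ of the contact times inside the interiors of the $U'_t$. Cover the complement of its interior by the interiors of finitely many intervals $U'_s$, given by Lemma~\ref{lem:local} for non-contact times $s$ and containing no contact time. Take Lipschitz functions $\phi_s\geq0$, supported in these interiors, whose sum is at most $1$ and equals $1$ outside $Z$.

Add the terms $\phi_s(\gamma''-\gamma')$ to $\gamma'$ one at a time. Each step is a move, by Lemma~\ref{lem:local} with $J=\emptyset$. The result agrees with $\gamma''$ outside $Z$, and it still has the contact data of $\gamma'$. It is therefore $J(t)$-equivalent to $\gamma''$ on each $U'_t$, and one more move for each contact time yields $\gamma''$.
\end{proof}

\begin{corollary}\label{cor:deform}
If a taut curve $h$ has the same monodromy as $g$ and is sufficiently close to it, then $h^+$ and $g^+$ lie in the same component.
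\end{corollary}

\begin{proof}
During $U'_t$, the curve $h$ passes between the same two chambers as $g$, and meets only walls that contain $g(t)$. So the contacts of $h^+$ there include a word with product $w_{J(t)}$. By Lemma~\ref{lem:bruhat}, all contact data of $h^+$ vanish.
\end{proof}

\subsection{Existence of taut curves}

Write $(v,v')$ for the path that has velocity $v$ for one unit of time, and then velocity $v'$ for one unit.

\begin{lemma}\label{lem:corner}
If $\Pit_{w_0}(v,v')$ has constant velocity, then $v'\in Wv$ and $v\leq v'$.
\end{lemma}

\begin{proof}
Give each orbit the Bruhat order $\preceq$ in which the dominant element is greatest. Then $u\preceq u'$ implies $u\leq u'$, and by the lifting property the map $u\mapsto\min(u,s_iu)$ preserves $\preceq$. The aim is to prove $v\preceq v'$, by downward induction on $v+v'$.

Suppose that for some $i$ one has $v_i<0$, or $v_i=0$ and $v'_i<0$. Then
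\[
\Pit_i(v,v')=\big(\max(v,s_iv),\ \max(v',s_iv')\big).
\]
This pair is higher and satisfies the hypothesis, so its entries are in order by induction. Hence $v=\min(v,s_iv)\preceq\min(v',s_iv')\preceq v'$. If there is no such $i$, the path is dominant until some time beyond its corner. Then $\Pit_{w_0}$ does not alter it up to that time, and so $v=v'$.
\end{proof}

\begin{proposition}\label{prop:exist}
Every component of weight zero in $K(M_\R)$ contains the fold of a taut curve.
\end{proposition}

\begin{proof}
Let $\cK$ be the set of normalized loops that lie in a positive multiple of the given component. It is closed under moves and scaling, and it suffices to find the fold of a taut curve in $\cK$. Define
\[
A(\gamma)=\int_0^1\Big(\tfrac12|\dot\gamma|^2-\ip\gamma\rho\Big)\,dt,\qquad A_*=\inf_{\cK}A .
\]
Every coordinate of a normalized loop vanishes somewhere, so $\|\gamma\|_\infty\leq C\|\dot\gamma\|_2$. Hence $A_*$ is finite, and minimizing sequences are bounded and equicontinuous.

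\smallskip\noindent\textit{Step 1: a limit loop.}
Among paths with given endpoints on a given interval, the action is least for the parabola with $\ddot\gamma=-\rho$, and this has concave coordinates. By Lemma~\ref{lem:concave}(2), there is therefore a minimizing sequence $\gamma^n$ of loops each made of a bounded number of such parabolas. Pass to a subsequence along which the break times converge to a finite set $T$, and $\gamma^n$ converges uniformly to a normalized loop $\gamma$. Away from $T$ the convergence is locally $C^1$ and $\ddot\gamma=-\rho$. Also $A(\gamma)\leq A_*$, by Fatou's lemma. It is not yet known that $\gamma\in\cK$.

\smallskip\noindent\textit{Step 2: the corners.}
Let $t\in T$, and let $v_-$ and $v_+$ be the one-sided velocities of $\gamma$ at $t$. For small $h>0$, let $\lambda_t$ be the shape of $\gamma$ on $[t-h,t+h]$, and put
\[
Q_t=\frac12\int_{t-h}^{t+h}|\dot\gamma|^2-\frac{|\lambda_t|^2}{4h}.
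\]
Since $|\lambda_t|$ is at most the length of this path, $Q_t\geq0$. Fix $c>0$. Using P2, replace $c\gamma^n$ on each of these intervals by an equivalent path whose image under $\Pit_{w_0}$ has constant velocity. Its speed tends to $c|\lambda_t|/2h$ as $n\to\infty$, so in the limit it stays within $O(h)$ of $c\gamma(t)$. The new loops lie in $\cK$, whence
\[
A_*\leq A(c\gamma)-c^2\sum_{t\in T}Q_t+O(h^2).
\]
It follows that $A(\gamma)=A_*\leq A(c\gamma)$ for all $c>0$, and that $Q_t=O(h^2)$. Dividing the last relation by $h$ and letting $h\to0$ gives
\[
|\sh(v_-,v_+)|^2=2\big(|v_-|^2+|v_+|^2\big).
\]
As $\Pit_{w_0}$ preserves speed, this forces $\Pit_{w_0}(v_-,v_+)$ to have constant velocity. By Lemma~\ref{lem:corner}, $v_-\leq v_+$ and $|v_-|=|v_+|$.

\smallskip\noindent\textit{Step 3: the limit is the fold of a taut curve.}
Since $A(c\gamma)$ is least at $c=1$, integration by parts gives
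\[
0=\int_0^1\big(\ip\gamma\rho-|\dot\gamma|^2\big)\,dt=\sum_{t\in T}\ip{\gamma(t)}{v_+-v_-}.
\]
Every term is non-negative, so every term vanishes. Thus $v_+-v_-$ is a combination of the $\alpha_j$ with $j\in J=J(t)$.

The coordinates of $\gamma$ are non-negative and strictly concave away from $T$. So they vanish only on $T$, and $(v_-)_j<0<(v_+)_j$ for $j\in J$. Hence $\Pit_{w_J}(v_-,v_+)=(w_Jv_-,v_+)$. By Lemma~\ref{lem:corner} again, $\zeta=v_+-w_Jv_-$ is a non-negative combination of simple roots, and these are indexed by $J$. But $\ip\zeta{v_++w_Jv_-}=0$, and the second vector has positive coordinates on $J$. Therefore $v_+=w_Jv_-$.

Put $g(t)=u(t)\gamma(t)$, where $u(t)\in W$ is constant between the points of $T+\Z$ and is multiplied on the right by $w_{J(t)}$ at each of them. Then $g$ is a $C^1$ curve with fold $\gamma$. Away from $T+\Z$, a root function $f=\ip\gamma{u^{-1}\beta}$ and its second derivative $f''=-\ip\rho{u^{-1}\beta}$ have opposite signs. A root function that vanishes at a point of $T+\Z$ has non-zero derivative there, because $(v_+)_j>0$ for $j\in J$. So $g$ is taut.

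\smallskip\noindent\textit{Step 4: the limit lies in $\cK$.}
The contact data of $\gamma^n$ are non-negative and tend to $0$. By Proposition~\ref{prop:stable}, it suffices to show that they vanish for large $n$. For a contact time $t$, with $J=J(t)$, put
\[
\delta=\sum_{j\in J}D_{w_J,j}(\gamma^n|_{U'_t})\,\alpha_j .
\]
By Lemma~\ref{lem:bruhat} and the monotonicity of $d_w$, all contact data at $t$ are $O(|\delta|)$.

Fix a small $h$, and consider the interval $[t-h,t+h]\subset U'_t$. On it, let $\sigma$ be a path close to $\gamma$ that has the endpoints of $\gamma$ and agrees with $\gamma^n$ on the middle half. Let $\eta_0=\Pit_{w_J}\gamma$ on this interval. For large $n$, the optimal timed trails for $\sigma$ lie in the middle half, so Theorem~\ref{thm:bbo} gives $\wt\Pit_{w_J}\sigma=\wt\eta_0-\delta$. The velocity of $\eta_0$ is $v_++O(h)$, so for large $n$ the path
\[
\eta(s)=\eta_0(s)-\frac{s-t+h}{2h}\,\delta
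\]
has non-negative coordinates on $J$. By P2, $\eta=\Pit_{w_J}\tilde\sigma$ for a path $\tilde\sigma$ that is $J$-equivalent to $\sigma$ and has the same endpoints. Recovering $\tilde\sigma$ from $\eta$, and $\gamma$ from $\eta_0$, by \eqref{eq:inverse} shows that $\|\tilde\sigma-\gamma\|_\infty\leq C|\delta|$, with $C$ independent of $h$ and $n$. Moreover, $\tilde\sigma$ has the speed of $\eta$. So replacing $\gamma$ by $\tilde\sigma$ on this interval changes the action by
\[
-\Big\langle\frac{\wt\eta_0}{2h},\,\delta\Big\rangle+\frac{|\delta|^2}{4h}+O(h|\delta|)
=-\ip{v_+}\delta+\frac{|\delta|^2}{4h}+O(h|\delta|).
\]
Now $\ip{v_+}\delta$ is at least a positive constant times $|\delta|$. If $h$ is chosen small and then $n$ large, the change is therefore negative unless $\delta=0$.

Make this replacement at every contact time. The resulting loop is close to $\gamma$ and has the contact data of $\gamma^n$, so it lies in $\cK$ by Proposition~\ref{prop:stable}. Its action is thus at least $A_*=A(\gamma)$. Hence $\delta=0$ at every contact time, as required.
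\end{proof}

\subsection{Smoothing taut curves}\label{sub:unique}

For $w\in W$ and $\Theta>0$, let $E_w$ be the finite-dimensional space of curves
\[
g(t)=\operatorname{Re}\sum_{0\leq\theta\leq\Theta}e^{\mathrm i\theta t}z_\theta,\qquad z_\theta\in V\otimes\mathbb C,\quad wz_\theta=e^{\mathrm i\theta}z_\theta,\quad z_0\in V.
\]
As $\Theta$ grows, these approximate every smooth curve with monodromy $w$ in the $C^2$ norm. In particular, for large $\Theta$ the map $g\mapsto(g(t),\dot g(t),\ddot g(t))$ sends $E_w$ onto $V^3$; this holds for all $t$ at once, because $E_w$ is invariant under translation in $t$. The bound $\Theta$ will always be taken large. For $s\geq0$, define an invertible operator on $E_w$, depending continuously on $s$, by
\[
H_s=\big(1+(s-\lfloor s\rfloor)\partial\big)^{-1}(1+\partial)^{-\lfloor s\rfloor},\qquad\partial=d/dt .
\]
For $\beta\in\Phi$, let $\theta(\beta)$ be the least $\theta\geq0$ such that $\beta$ does not vanish on the $e^{\mathrm i\theta}$-eigenspace of $w$. Let $E_w^\circ$ consist of the $g\in E_w$ with $\ip{z_{\theta(\beta)}}\beta\neq0$ for all $\beta$.

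\begin{lemma}\label{lem:flow}
For every component of weight zero in $K(M_\R)$, there are an elliptic $w\in W$ and a curve $g\in E_w^\circ$ such that, for all $s\geq0$, the curve $H_sg$ is taut and its fold lies in the component.
\end{lemma}

\begin{proof}
Among the taut curves whose folds lie in the component, choose $g$ with the fewest wall crossings per unit time, counting one crossing for each wall. Let $w$ be its monodromy. Mollification, followed by a small $C^2$ perturbation, preserves tautness and the number of crossings. By Corollary~\ref{cor:deform}, one may thus assume that $g$ is a generic element of $E_w^\circ$. In particular, one may assume the following:
\begin{itemize}
\item[($*$)] If a root function of some $H_sg$ has a multiple zero at $t$, then its second derivative is non-zero at $t$, and the root functions of all other walls are non-zero with non-zero derivative at $t$.
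\end{itemize}
Indeed, a failure of ($*$) at a given $(s,t)$ imposes three independent linear conditions on $g$, and a two-parameter family of subspaces of codimension three has measure zero.

The next argument is Sturm's method of counting zeros. Let $Z(f)$ be the number of zeros of a non-zero trigonometric polynomial $f$ in a fixed common period, counted with multiplicity. Rolle's theorem, applied to $f$ and to $e^{t/a}f$, gives $Z(f')\geq Z(f)$ and $Z(f+af')\geq Z(f)$. For a root function $f$ of $g$, tautness gives $Z(f')=Z(f)$, and so
\[
Z(H_sf)\leq Z(H_sf')\leq Z(f')=Z(f).
\]
As long as the zeros of $H_sf$ have remained simple, their number is constant and equality holds throughout. Then $H_sf$ has exactly one critical point between consecutive zeros, and it is non-degenerate. So $H_sg$ remains taut, and its fold remains in the component, until some root function first acquires a multiple zero.

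Suppose that this happens at $s=s_1$ and time $t_0$, and let $v$ be the velocity of $H_{s_1}g$ at $t_0$. By ($*$), after applying an element of $W$, the curve $H_{s_1}g$ is dominant near $t_0$ and is tangent to a single wall, say the $i$-th. The only roots orthogonal to $v$ are $\pm\alpha_i$. Fix a short interval $U=[a,b]$ centred at $t_0$, and let $h=H_sg$ with $s$ slightly less than $s_1$. On $U$, the coordinate $h_i$ is strictly convex, is positive at both ends, and has a critical point. Tautness forces it to be negative there, so it has two zeros in $U$.

On $U$, replace $h_i$ by a smooth function with negative derivative of size $O(b-a)$, equal to $h_i$ near $a$ and to $-h_i$ near $b$. Leave the component orthogonal to $\alpha_i$ unchanged, continue with $s_ih$ on $[b,a+1]$, and extend to a curve $\tilde h$. Its velocity on $U$ is close to $v$, so none of its root functions has a critical point there. Thus $\tilde h$ is taut, and it has one crossing fewer than $h$.

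The folds of $h$ and $\tilde h$ differ only on $U$. There they have the same endpoints, their $i$-th coordinates have minimum $0$, and their velocities are close to $v$. Apply $\Pit_i$ to both. The images have equal weights and non-negative $i$-th coordinates, and their velocities are still close to $v$. Now make $v$ dominant by reflections in negative coordinates, as in Lemma~\ref{lem:local}. The corresponding Pitman transforms act on both paths as these reflections. They carry $\alpha_i$ to the unique positive root orthogonal to $v^+$, which is simple, and all other coordinates become increasing. The final paths are dominant and have the same weight, so they are equivalent. By \eqref{eq:cancel}, the two folds differ by a move. This contradicts the choice of $g$.

Hence $H_sg$ is taut for all $s$. If $w$ fixed a non-zero vector, some root would have $\theta(\beta)=0$. Its root function $H_sf$ would then tend to a non-zero constant, and would eventually have no zeros. So $w$ is elliptic.
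\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose that Lemma~\ref{lem:flow} gives conjugate elements of $W$ for two components. Applying an element of $W$ to one of the curves, and enlarging $\Theta$, places both curves in the same $E_w^\circ$. As $w$ is elliptic, this set is the complement of finitely many complex hyperplanes. So the two curves are joined by a continuous family $g_p$ in it, with $p\in[0,1]$.

For an integer $s$, the operator $H_s$ multiplies the amplitude at frequency $\theta$ by $(1+\theta^2)^{-s/2}$. For large $s$, each root function of $H_sg_p$ is therefore, after rescaling, $C^2$-close to a sinusoid of frequency $\theta(\beta)$, uniformly in $p$. Thus all $H_sg_p$ are taut, and the two components coincide by Corollary~\ref{cor:deform}.

It follows that the number of components of weight zero is at most the number of elliptic classes. By Proposition~\ref{prop:invariant}, each elliptic class is the unique longest member of $\Sigma(x)$ for some $x$ of weight zero, and different classes arise from different components. These are therefore all the components.
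\end{proof}

\begin{corollary}\label{cor:zero}
There is an integer $N_0\geq1$ such that $x^{[N_0]}$ and $y^{[N_0]}$ are conjugate in $M$ whenever $x,y\in M$ have weight zero and the same type.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:zero}, there are paths $p_l,q_l$ such that $p_1q_1$ represents $x$, $q_mp_m$ represents $y$, and $q_lp_l\equiv p_{l+1}q_{l+1}$ for $l<m$. By Lemma~\ref{lem:concave}(2), they may be taken piecewise linear. Fix the number of segments of each, and regard the increments as unknowns. By Theorem~\ref{thm:bbo} and Lemma~\ref{lem:concave}(1), the conditions are equalities between minima of finitely many rational affine functions. They define a non-empty finite union of rational polyhedra, which has a rational point. After multiplication by a common denominator $k$, all increments are integral weights. So $x^{[k]}$ and $y^{[k]}$ are conjugate in $M$.

Dilation preserves conjugacy, so the same $k$, or any multiple of it, works for all pairs taken from the components of $x$ and $y$. By Proposition~\ref{prop:reduced} there are only finitely many components of weight zero, and so one integer works for all.
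\end{proof}

\section{Components of arbitrary weight}

For $J\subseteq I$, let $M_J$ be the plactic monoid of the root system $\Phi_J$. Keeping only the coordinates indexed by $J$ gives a homomorphism $r_J:M\to M_J$ that commutes with dilation.

\begin{proposition}\label{prop:levi}
There is a constant $C$ with the following property. Let $\mu$ be dominant, with all its non-zero coordinates at least $C$, and let $J=\{j:\mu_j=0\}$. Then elements $x,y$ of weight $\mu$ are conjugate in $M$ if and only if $r_J(x)$ and $r_J(y)$ are conjugate in $M_J$.
\end{proposition}

\begin{proof}
The forward implication holds because $r_J$ is a homomorphism. For the converse, call $z\in M$ \emph{$J$-top} if $\sh z-\wt z$ lies in the span of $\Phi_J$. Products of $J$-top elements are $J$-top, since $\sh(zz')\leq\sh z+\sh z'$. The $J$-top elements of $B(\lambda)$ are those obtained from $b_\lambda$ by the operators $f_j$ with $j\in J$, and $r_J$ identifies them with an irreducible crystal for $\Phi_J$. So a $J$-top element is determined by its weight and its image in $M_J$. Moreover, the coordinates of $\lambda$ outside $J$ can be chosen freely. Hence each element of $M_J$ has a $J$-top preimage whose weight has any prescribed sufficiently large integer coordinates outside $J$.

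One may assume that $x$ and $y$ are reduced. Write $\sh x=\lambda=\mu+\beta$. By Proposition~\ref{prop:reduced}, $\beta$ lies in a finite set independent of $\mu$. If $\alpha_i$ occurs in $\beta$, then $\mu_i\leq1-\beta_i$. So for large $C$, the element $x$ is $J$-top. Also $\lambda_j=\beta_j$ for $j\in J$, so $r_J(x)$ lies in a finite subset of $M_J$ independent of $\mu$. The same holds for $y$.

For each conjugate pair in this finite subset, fix a chain of cyclic shifts in $M_J$. If $C$ is large, then for each step $pq\sim qp$ of these chains, $p$ and $q$ have $J$-top preimages $\tilde p$ and $\tilde q$ whose weights sum to $\mu$. The products $\tilde p\tilde q$ and $\tilde q\tilde p$ are the unique $J$-top elements of weight $\mu$ above $pq$ and $qp$. The chain from $r_J(x)$ to $r_J(y)$ therefore lifts to a chain from $x$ to $y$. Finally, there are only finitely many $J$.
\end{proof}

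\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ have dominant weight $\mu$, and let $J=\{j:\mu_j=0\}$. Then $r_J(x)$ has weight zero and $\Sigma(x)=\Sigma(r_J(x))$. So part (1) follows from Proposition~\ref{prop:invariant} and Theorem~\ref{thm:zero} for $\Phi_J$.

In part (2), it is clear that (b) implies (c), and (c) implies (a) by Proposition~\ref{prop:invariant}. Let $N$ be a common multiple of the integers $N_0$ of Corollary~\ref{cor:zero} for all the $\Phi_J$, chosen larger than the constant of Proposition~\ref{prop:levi}. If (a) holds, then $r_J(x^{[N]})$ and $r_J(y^{[N]})$ are conjugate, and the non-zero coordinates of $N\mu$ are at least $N$. Proposition~\ref{prop:levi} now gives (b).
\end{proof}

\section{Questions}

The proof of Corollary~\ref{cor:zero} gives no bound on the denominators that it introduces. In particular, it does not show that weight and type separate the components of $K(M)$ without dilation.

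\begin{question}
What is the least $N$ in Theorem~\ref{thm:main}, and how many components of $K(M)$ have a given weight and type?
\end{question}

By Proposition~\ref{prop:levi}, for weights whose non-zero coordinates are large, the second part reduces to weight zero for a subsystem.

\section{Appendix: Conjugacy}

In Otto's notion of conjugacy \cite{Otto}, one writes $x\sim_oy$ when there are $g,h$ with $xg=gy$ and $hx=yh$. This relation contains $\sim$ and is transitive. For Young tableaux, it coincides with the transitive closure of $\sim$; see \cite{CM}.

\begin{proposition}
The $\sim_o$-classes of $M(\g)$ are the components of $K(M(\g))$ if and only if $\g$ has type $A$.
\end{proposition}

\begin{proof}
Elements related by $\sim_o$ have equal weights, so the two notions agree in type $A$. For any $\g$, let $x$ have weight zero and let $\nu$ be dominant with large coordinates. Then $b_\nu\otimes x$ is a highest weight vertex and $x\otimes b_{-\nu}$ is a lowest weight vertex. So $e=b_{-\nu}b_\nu$ satisfies $xe=e=ex$. Taking $g=h=e$ shows that all elements of weight zero are related by $\sim_o$. Outside type $A$ they form more than one component, as shown in the proof of Theorem~\ref{thm:components}.
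\end{proof}

\end{document}
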